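\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\title{A Phase Transition in the Cost of the Weighted Ensemble Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted ensemble is normally run with a small number $n$ of particles per bin, and its time averages are known to converge for every $n$. We determine how long this takes for the steady state flux across a barrier at low temperature $\eps$. The time is $e^{\kappa/\eps}$, where $\kappa$ depends on the dimension of the progress coordinate that defines the bins. For a coordinate that resolves the barrier, $\kappa$ is of order $n^{-2}$ in dimension one, is $e^{-\Theta(n)}$ in dimension two, and is zero in higher dimensions once $n$ exceeds a constant. The lower bounds hold for every smooth coordinate and every unbiased resampling rule. We also prove that a weight-dependent allocation of the same number of particles removes the obstruction.

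\medskip\noindent\emph{Keywords:} weighted ensemble, splitting, rare events, steady state, large deviations, directed polymer.

\noindent\emph{2020 Mathematics Subject Classification:} 65C05; 65C35, 60F10, 60K37.
\end{abstract}

\section{Introduction}

Weighted ensemble \cite{HK} is a splitting method for rare events of Markov chains. It evolves a population of weighted particles, sorts them into bins, and resamples inside each bin without changing the weight of the bin. In computational chemistry it is used to obtain a mean first passage time as the reciprocal of a steady state flux. Usually the bins are cells of a low-dimensional \emph{progress coordinate}, and each occupied bin receives the same small number $n$ of particles \cite{ZC}.

Aristoff \cite{A} proved that weighted ensemble time averages converge, whatever the bins and the number of particles. His theorem does not say how long one must wait. At temperature $\eps$, direct simulation of a barrier of height $V$ takes time about $e^{V/\eps}$. The purpose of weighted ensemble is to remove this exponential. Whether it does so with a fixed number of particles per bin is the subject of this article.

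Existing theory suggests that it does. The variance formulas of \cite{A} lead to rules for choosing bins and allocations \cite{AZ}, and to an optimal variance that is approached by large ensembles \cite{WAS}. For one-dimensional Langevin dynamics, the optimal gain is exponential in $1/\eps$, and the optimal allocation becomes uniform along the barrier \cite{ACSWZ}. These upper bounds, however, send the number of particles to infinity first. In actual simulations, rate estimates can differ between runs by orders of magnitude \cite{MZ}.

Small noise analyses exist for other splitting methods. For independently branching particles, efficiency is governed by subsolutions of a Hamilton--Jacobi equation \cite{GHSZ,DD}. Cai and Dupuis \cite{CD} analyzed an interacting method in one dimension, and C\'erou, Del Moral and Guyader \cite{CDG} bounded the variance of particle methods with global resampling. These results do not cover a fixed allocation to each bin.

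Our main contribution is to find the order of the cost exponent of weighted ensemble with $n$ particles per bin. With a progress coordinate of dimension one or two, the cost is exponential in $1/\eps$ for every fixed $n$, however well the coordinate and the resampling rule are chosen. With a good coordinate of dimension three or more, a constant $n$ gives subexponential cost. The dynamics may be irreversible, and the state space may have any dimension. A second contribution is a remedy. Allocating particles in proportion to bin weight times importance, a rule of the type proposed in \cite{A,AZ}, makes the exponent arbitrarily small without enlarging the ensemble.

The mechanism is that of directed polymers. In $\ell$ steps, two paths that climb the barrier share a bin about $\sum_{j\le\ell}j^{-k/2}$ times, where $k$ is the dimension of the coordinate. Each meeting multiplies the second moment by $1+O(1/n)$, and the sum converges only for $k\ge3$. For lattice polymers the corresponding free energy bounds are due to Lacoin \cite{L} and Berger and Lacoin \cite{BL}. The same dependence on dimension holds for random walks in an i.i.d.\ space-time environment \cite{Y,YZ}. We take the use of fractional moments and coarse graining from \cite{L,YZ}. Those proofs change the law of a fixed random environment, and there is no such environment here, since resampling may depend on the whole history. We use instead a concave functional of the ensemble, which no unbiased resampling can increase on average. It contains a Green function quadratic form, as does the localization argument of Carmona and Hu \cite{CH}. Our upper bound combines subsolutions, as in \cite{DD}, with a two-particle formula like that of \cite{CDG}.

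Section~\ref{sec:method} describes the dynamics and the method. Section~\ref{sec:results} states the lower bound (Theorem~\ref{thm:lower}), the upper bound (Theorem~\ref{thm:upper}), and the result on allocation (Theorem~\ref{thm:alloc}). Section~\ref{sec:compare} compares them with direct Monte Carlo and gives examples. The proofs occupy Section~\ref{sec:proofs}.

\section{Description of the method}\label{sec:method}

Let $D\subset\R^d$ be a bounded open set containing the source $0$. The sink $B=\R^d\setminus D$ is assumed to be the closure of its interior. Let $b$ be a smooth vector field that is bounded together with its derivatives. The underlying Markov kernel $K$ is that of the chain
\begin{equation}\label{eq:chain}
X_{t+1}=X_t+\eps\, b(X_t)+\sqrt2\,\eps\, G_t\quad\text{if }X_t\in D,\qquad X_{t+1}=0\quad\text{if }X_t\in B,
\end{equation}
where the $G_t$ are independent standard Gaussian vectors. This is the Euler scheme with time step $\eps$ for $dX=b(X)\,dt+\sqrt{2\eps}\,dW$, recycled at the sink. Let $\mu$ be its stationary law. We want the flux $J=\mu(B)$, which is the reciprocal of one plus the mean first passage time from $0$ to $B$.

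A progress coordinate is a bounded measurable map $q:D\to\R^k$. The \emph{bins} are $B$ and the nonempty sets $q^{-1}(\eps j+[0,\eps)^k)$, $j\in\mathbb Z^k$. We write $x\sim y$ if $x$ and $y$ lie in the same bin.

The particles at time $t$, called parents, are $\xi_t^i$, and their weights are $\omega_t^i$. Put $\eta_t=\sum_i\omega_t^i\delta_{\xi_t^i}$. For an occupied bin $u$, let $\omega_t(u)=\eta_t(u)$ and $\eta_t^u=\eta_t(\,\cdot\mid u)$.

\begin{algorithm}\label{alg}
Start from $\eta_0=\delta_0$, and repeat for $t\ge0$:
\begin{enumerate}
\item \emph{Selection.} In each occupied bin $u$, draw $N_t(u)\ge1$ children independently from $\eta_t^u$. Give each the weight $\omega_t(u)/N_t(u)$.
\item \emph{Mutation.} Move the children independently by $K$, keeping their weights, to obtain $\eta_{t+1}$.
\end{enumerate}
Estimate $J$ by $\theta_T=\frac1T\sum_{t=0}^{T-1}\eta_t(B)$.
\end{algorithm}

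\emph{Standard weighted ensemble} is the case $N_t(u)=n$.

Our lower bound applies to a much larger class. In a \emph{splitting method}, selection replaces each parent by finitely many copies with nonnegative weights. The rule may be random and may depend on the past in any way, provided that
\begin{equation}\label{eq:unbiased}
\E\big[\text{total weight of the children of }\xi_t^i\mid\mathcal F_t\big]=\omega_t^i,
\end{equation}
where $\mathcal F_t$ is the history before the $t$-th selection. Initialization, mutation and $\theta_T$ are as above. The method is \emph{$n$-limited} if no bin ever contains more than $n$ children.

\subsection{Algorithm details and remarks}

\begin{itemize}
\item Bins of width $\eps$ are the natural choice, since the stationary density changes by a bounded factor over this distance. A constant factor in the width can be absorbed in $q$, and a constant factor in the time step by dilating space.
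\item There are $O(\eps^{-k})$ bins. The ensemble size is therefore polynomial in $1/\eps$, and the exponential rate of the total work is that of $T$.
\item An $n$-limited method need not resample bin by bin. The class includes residual and systematic resampling, and the split and merge rule of \cite{HK} with a target count of $n$.
\item We allow $k=0$, in which case $D$ is one bin. Any splitting method with at most $n$ particles in total is then $n$-limited, whatever bins it uses itself.
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{Assumptions}

Let $I(x,y)$ be the infimum of the action $\frac14\int|\dot\varphi-b(\varphi)|^2\,dt$ over paths $\varphi$ from $x$ to $y$ of any duration \cite{FW}. Define the barrier height, the truncated quasipotential and the Hamiltonian by
\[
V=\inf_{y\in B}I(0,y),\qquad U(x)=\min\{I(0,x),V\},\qquad H(x,p)=b(x)\cdot p+|p|^2 .
\]

\begin{assumption}\label{A1}
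We have $b(0)=0$, and the eigenvalues of $\nabla b(0)$ have negative real parts. Every solution of $\dot x=b(x)$ starting in $\{U<V\}$ tends to $0$. For each $x\in D$, either $I(x,0)=0$ or $\inf_{y\in B}I(x,y)=0$.
\end{assumption}

Thus there is one well and no intermediate trap. The transition may pass through a saddle point.

The upper bounds also need a good coordinate. Call a smooth function $S$ on $\R^d$ a \emph{$\delta$-subsolution} if it is constant on $B$, if $|S-U|\le\delta$, and if $H(x,\nabla S(x))\le0$ for all $x$, with strict inequality where $2\delta\le S\le V-2\delta$. Such functions exist for all small $\delta$ (Lemma~\ref{lem:sub}).

\begin{assumption}[$q$ resolves the barrier with rank $r$]\label{A2}
There is a constant $C_0$ with the following properties.
\begin{enumerate}
\item[(a)] For each small $\delta$, some $\delta$-subsolution has the form $S=\bar S\circ q$ on $D$, with $\bar S$ smooth and $|(\nabla\bar S)\circ q|\le C_0|\nabla S|$.
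\item[(b)] Some $r\ge1$ components of $q$ form a map $\zeta$ that is smooth on $\{0<U<V\}$ and satisfies $\nabla\zeta\,\nabla\zeta^{\mathsf T}\ge C_0^{-1}\mathrm{Id}$ there.
\end{enumerate}
\end{assumption}

This holds for every drift if $q(x)=x$. For gradient dynamics it holds with a scalar $q$ in any dimension; see Section~\ref{sec:example}.

We write $f\preceq g$ if, for every $\delta'>0$, we have $f\le e^{\delta'/\eps}g$ for all small $\eps$, uniformly in any time and space variables.

\subsection{Lower bound}

\begin{theorem}[Exponential cost in low dimension]\label{thm:lower}
Let Assumption~\ref{A1} hold, let $k\le\min\{d,2\}$, and let $q$ be $C^1$ on a punctured neighborhood of $0$. There is a constant $C$, independent of $n$, such that the following holds with
\[
\gamma=\frac1{Cn}\quad(k=0),\qquad \gamma=\frac1{Cn^2}\quad(k=1),\qquad\gamma=e^{-Cn}\quad(k=2).
\]
For each $n\ge1$ and all small $\eps$, every $n$-limited splitting method satisfies
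\[
\E\sqrt{\theta_T/J}\le\sqrt{T e^{-\gamma/\eps}}\qquad\text{for all }T\ge1 .
\]
\end{theorem}

So for any $\kappa<\gamma$ and $T\le e^{\kappa/\eps}$, the flux is underestimated by an exponentially large factor, with probability tending to one. Independent runs do not help. The square root is subadditive, so the average of $R$ runs obeys the same bound with $RT$ in place of $T$.

\subsection{Upper bound and phase transition}

\begin{theorem}[Cost of standard weighted ensemble]\label{thm:upper}
Let Assumptions~\ref{A1} and~\ref{A2} hold. There are constants $n_0,c,C>0$ such that, for each $n\ge n_0$, standard weighted ensemble satisfies
\[
\E\big[(\theta_T/J-1)^2\big]\preceq\frac{e^{\gamma'/\eps}}T,\qquad
\gamma'=\begin{cases}C/n^2,&r=1,\\ e^{-cn},&r=2,\\ 0,&r\ge3.\end{cases}
\]
The bound persists if $n$ is replaced in the algorithm by a larger number, which may depend on $\eps$.
\end{theorem}

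Let $\kappa(n)$ be the infimum of those $\kappa>0$ for which standard weighted ensemble, run for $T=\lceil e^{\kappa/\eps}\rceil$ steps, gives $\theta_T/J\to1$ in probability as $\eps\to0$. The two theorems yield the following.

\begin{corollary}[Phase transition]\label{cor}
Let Assumptions~\ref{A1} and~\ref{A2} hold with $r=k$. For $n\ge n_0$,
\[
\frac{c}{n^2}\le\kappa(n)\le\frac C{n^2}\quad(k=1),\qquad
e^{-Cn}\le\kappa(n)\le e^{-cn}\quad(k=2),\qquad
\kappa(n)=0\quad(k\ge3).
\]
For $k\le2$, no bounded number of particles per bin makes the required time subexponential, while any number tending to infinity does.
\end{corollary}

\subsection{Weight-dependent allocation}

\begin{theorem}[Removing the obstruction]\label{thm:alloc}
Let Assumptions~\ref{A1} and~\ref{A2} hold, with any $r\ge1$. Fix a small $\delta$, take $S$ from Assumption~\ref{A2}, and put $\phi=\exp(\min\{S,V-3\delta\}/\eps)$ and $\phi(u)=\inf_u\phi$. Run Algorithm~\ref{alg} with
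\begin{equation}\label{eq:alloc}
N_t(u)=\left\lceil\frac{N\,\omega_t(u)\phi(u)}{\sum_{u'}\omega_t(u')\phi(u')}\right\rceil ,
\end{equation}
where $N=N(\eps)\to\infty$. Then $\E[(\theta_T/J-1)^2]\preceq e^{13\delta/\eps}/T$.
\end{theorem}

If $N$ is the number of bins, then \eqref{eq:alloc} never uses more than twice as many particles as there are bins.

\section{Comparison to direct Monte Carlo}\label{sec:compare}

Direct Monte Carlo with polynomially many particles has cost exponent $V$; this follows from Lemmas~\ref{lem:chain} and~\ref{lem:var}. By Theorem~\ref{thm:upper}, standard weighted ensemble is exponentially faster as soon as $n$ exceeds a constant. For $k\le2$, however, it does not deliver the whole gain that large-ensemble theory predicts.

That theory replaces the random measure $\eta_t$ by $\mu$ in the variance formula. Making this replacement in Lemma~\ref{lem:var} gives a relative variance that is
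\[
\preceq\frac1{nT}\sum_u\mu(u)\int_ue^{2U/\eps}\,d\mu\preceq\frac1T .
\]
Here we used that $U$ varies by $o(1)$ on each bin under Assumption~\ref{A2}, and that $\mu(e^{U/\eps})\preceq1$. The prediction is thus exponent zero for all $n$ and $k$. Theorem~\ref{thm:lower} shows that this is wrong by an exponential factor when $k\le2$.

What fails is the limit on the occupancy of each bin. A standard ensemble with $k=2$ may use of order $\eps^{-2}$ particles and still has exponential cost. The allocation \eqref{eq:alloc} with $k=1$ uses $O(\eps^{-1})$ particles and has an arbitrarily small exponent, because it sends particles to the bins whose weight happens to be large.

Our results concern exponents, with $\eps\to0$ at fixed $n$. We do not identify the constants or the subexponential factors, and we prove no upper bound for coordinates that violate Assumption~\ref{A2}.

\subsection{Examples}\label{sec:example}

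\emph{Grid bins.} Let $q(x)=x$. Assumption~\ref{A2} holds with $r=k=d$, by Lemma~\ref{lem:sub}. So Corollary~\ref{cor} applies to every drift that satisfies Assumption~\ref{A1}, reversible or not. If $d\ge3$, a constant number of particles per grid cell gives subexponential cost, with no knowledge of $U$.

\emph{Energy bins.} Let $b=-\nabla E$, where $E$ is a Morse function whose only local minimum in $\bar D$ is $E(0)=0$. Suppose that the well around $0$ contains no other critical point below the barrier height $V$. Then Assumption~\ref{A1} holds, and $U=E$ in the well $\{U<V\}$. Since critical points are nondegenerate, $|\nabla U|^2\ge cU(V-U)$ in the well. Hence
\[
q=\arcsin\sqrt{U/V}
\]
satisfies $|\nabla q|\ge c$ on $\{0<U<V\}$. With $f$ as in the proof of Lemma~\ref{lem:sub}, the function $S=(1-\delta/(4V))f(U)$ is a $\delta$-subsolution and a smooth function of $q$. So Assumption~\ref{A2} holds with $r=k=1$, and $\kappa(n)$ is of order $n^{-2}$ in every dimension $d$.

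\emph{Irrelevant coordinates.} In the last example let $d\ge3$, and bin by $(q,x_1,x_2,x_3)$. Now Assumption~\ref{A2} holds with $\zeta=(x_1,x_2,x_3)$, so $\kappa(n)=0$ for $n\ge n_0$. The added coordinates need not carry any information about the transition.

\section{Derivations}\label{sec:proofs}

\subsection{Notation}

Constants $c,C>0$ may change from line to line. Unless we say otherwise, they do not depend on $\eps$, $n$ or $\delta$. Terms $o(1)$ and $O(\cdot)$ refer to $\eps\to0$ with $n$ and $\delta$ fixed, and are uniform in everything else. We write $G$ for a standard Gaussian vector.

The \emph{line} of a particle is the sequence of positions of its ancestors. By \eqref{eq:unbiased} and induction, splitting is unbiased along lines. That is, sum over the descendants of a parent the weight times a nonnegative function of the line. The conditional mean of this sum is the parent's weight times the mean of that function for the chain \eqref{eq:chain}.

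Short straight segments show that $U$ is Lipschitz, and that $v\cdot\nabla U\le|v-b|^2/4$ for all $v$ wherever $U$ is differentiable. Maximizing over $v$ gives the first of the bounds
\begin{equation}\label{eq:lip}
H(x,\nabla U(x))\le0,\qquad Ke^{jU/\eps}\le Ce^{jU/\eps}\quad(j=1,2).
\end{equation}
The second follows from the Lipschitz property.

Let $S$ have bounded first and second derivatives. Let $x\in D$, $p=\nabla S(x)$, $X'\sim K(x,\cdot)$ and $z=(X'-x)/\eps$. Then $(S(X')-S(x))/\eps=p\cdot z+O(\eps|z|^2)$. Completing the square, for bounded $\psi$,
\begin{equation}\label{eq:tilt}
\E\big[e^{(S(X')-S(x))/\eps}\psi(z)\big]=e^{H(x,p)}\,\E\psi\big(b(x)+2p+\sqrt2G\big)+O(\eps)\sup|\psi| .
\end{equation}

We use one regularity result. Day and Darden \cite{DaDa} proved that the quasipotential of an exponentially stable equilibrium of a smooth vector field is smooth in a neighborhood of the equilibrium. A small multiple of a quadratic Lyapunov function satisfies $H\le0$ near $0$, so $U\ge c|x|^2$ there. Therefore $V>0$, the sets $\{U\le a\}$ shrink to $0$ as $a\to0$, and $\nabla U\neq0$ on a punctured neighborhood of $0$.

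\subsection{Estimates for the underlying chain}

Assumption~\ref{A1} is in force from now on.

\begin{lemma}\label{lem:sub}
A $\delta$-subsolution exists for each small $\delta$.
\end{lemma}

\begin{proof}
Let $U_h$ be $U$ mollified at scale $h$. Since $H$ is convex in $p$, \eqref{eq:lip} gives $H(x,\nabla U_h)\le Ch$. Let $\Lambda(x)=\int_0^{t_0}|x(t)|^2dt$, where $x(t)$ is the flow of $b$ from $x$. Then $b\cdot\nabla\Lambda=|x(t_0)|^2-|x|^2$. For large $t_0$ this is negative on the compact set $\mathcal C=\{\delta/4\le U\le V-\delta/4\}$. For $S_1=(1-\lambda)U_h+\lambda^2\Lambda$, convexity gives
\[
H(x,\nabla S_1)\le Ch+\lambda^2\big(b\cdot\nabla\Lambda+\lambda|\nabla\Lambda|^2\big).
\]
Choose $\lambda$ and then $h$ so small that this is negative on $\mathcal C$, that $|S_1-U|\le\delta/8$ on $D$, and that $S_1\ge V-\delta/8$ on $B$.

Let $f$ be smooth with $0\le f'\le1$, equal to the identity on $[3\delta/4,V-3\delta/4]$, and constant on each of $(-\infty,\delta/2]$ and $[V-\delta/2,\infty)$. Since $H(x,sp)\le sH(x,p)$ for $0\le s\le1$, the function $S=f(S_1)$ is a $\delta$-subsolution.
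\end{proof}

\begin{lemma}\label{lem:chain}
Fix $\delta,a>0$, and put $t_\delta=\lceil e^{\delta/\eps}\rceil$.
\begin{enumerate}
\item[(i)] For small $\eps$ and all $x$, both $\|K^{t_\delta}(x,\cdot)-\mu\|_{TV}$ and the $\PP_x$-probability of avoiding the ball $\{|y|\le\eps\}$ for $t_\delta$ steps are at most $e^{-1/\eps^2}$.
\item[(ii)] Uniformly in $s\le V$, $\ \PP_x(X\text{ reaches }\{U\ge s\}\text{ before }\{U<a\})\preceq e^{(U(x)-s)/\eps}$.
\item[(iii)] $K^te^{U/\eps}\preceq e^{U/\eps}$.
\item[(iv)] $e^{-V/\eps}\preceq J\preceq e^{-V/\eps}$, and $\sum_{t\ge0}|K^t1_B-J|\preceq Je^{U/\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual large deviation lower bound. Given a smooth path $\varphi$ and a tube around it, the chain without recycling stays in the tube with probability at least $e^{-(\text{action}+o(1))/\eps}$, uniformly over starting points near $\varphi(0)$. Indeed, shifting $G_t$ by $(\dot\varphi-b(\varphi))(\eps t)/\sqrt2$ makes the event typical, and has relative entropy $\text{action}/\eps+O(1)$.

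(i) From each point of $\bar D$, a path of action less than $\delta/8$ leads to $0$ or to the interior of $B$. Fix a small $\rho>0$. By compactness there is $m_0=O(1/\eps)$ such that, from any $x$, the chain comes within $\rho$ of $0$ by time $m_0$ with probability at least $e^{-\delta/(4\eps)}$. By stability and the law of large numbers, it then stays within $C\rho$ of $0$ until time $m_0$ with probability at least $1/2$. From there it can follow $\lceil C\rho/\eps\rceil$ balls of radius $\eps$ along a segment to $0$, with transition density at least $c\eps^{-d}$ at each step. If $\rho$ is small enough, we obtain
\begin{equation}\label{eq:doeblin}
K^m(x,\cdot)\ge e^{-\delta/(2\eps)}\nu\qquad\text{for all }x,
\end{equation}
where $m=O(1/\eps)$ and $\nu$ is uniform on $\{|y|\le\eps\}$. This implies (i).

(ii) Take a $\delta'$-subsolution $S$ with $4\delta'<a$. By \eqref{eq:tilt}, $Ke^{S/\eps}\le e^{S/\eps}$ on $\{3\delta'\le S\le V-3\delta'\}$ for small $\eps$. On the event in (ii), the chain stays in this set until it reaches $\{S\ge s-3\delta'\}$. Optional stopping bounds the probability by $e^{(U(x)-s+4\delta')/\eps}$, and $\delta'$ is arbitrary.

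(iii) Split the event $\{U(X_t)\ge s\}$ according to the last visit to $\{U<\delta\}$ up to time $t$. If there is none, use (ii). If it precedes $t-t_\delta$, use (i). Each of the other $t_\delta+1$ times contributes $\preceq e^{(\delta-s)/\eps}$, by (ii) and \eqref{eq:lip}. As $\delta$ is arbitrary, $\PP_x(U(X_t)\ge s)\preceq e^{(U(x)-s)/\eps}$. Now integrate over $0\le s\le V$.

(iv) Since $U=V$ on $B$, (iii) gives $K^t1_B\preceq e^{(U-V)/\eps}$, and so $J\preceq e^{-V/\eps}$. By \eqref{eq:doeblin}, $\mu\ge e^{-\delta/(2\eps)}\nu$. Following a path of action below $V+\delta$ from $0$ into $B$, the stationary chain therefore visits $B$ within $O(1/\eps)$ steps with probability $\succeq e^{-(V+2\delta)/\eps}$. Hence $J\succeq e^{-V/\eps}$. In the sum, each term with $t<t_\delta$ is $\preceq Je^{U/\eps}$, and the rest is negligible by (i).
\end{proof}

The next lemma is the martingale variance formula of \cite{A}, combined with these estimates.

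\begin{lemma}\label{lem:var}
For Algorithm~\ref{alg} with any $\mathcal F_t$-measurable allocation,
\[
\E\big[(\theta_T/J-1)^2\big]\preceq\frac1{T^2}+\frac1{T^2}\sum_{t<T}\E\Big[\sum_u\frac{\omega_t(u)^2}{N_t(u)}\,\eta_t^u(e^{2U/\eps})\Big].
\]
\end{lemma}

\begin{proof}
Put $g_t=\sum_{s=0}^{T-t-1}(K^s1_B-J)$. The total weight is one, so
\[
T(\theta_T-J)=g_0(0)+\sum_{t=0}^{T-2}\big(\eta_{t+1}(g_{t+1})-\eta_t(Kg_{t+1})\big).
\]
Given $\mathcal F_t$, the mutated children are independent, and those from bin $u$ have law $\eta_t^uK$. So the summands are martingale differences, with conditional variances $\sum_u\frac{\omega_t(u)^2}{N_t(u)}\Var_{\eta^u_tK}(g_{t+1})$. Finally, $|g_t|\preceq Je^{U/\eps}$ by Lemma~\ref{lem:chain}(iv), and \eqref{eq:lip} applies.
\end{proof}

\subsection{A concave functional}

Let $w$ be one of the following kernels on $\R^2$, where $M>1$:
\begin{equation}\label{eq:kernel}
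w\equiv1\qquad\text{or}\qquad w(y)=\frac1{\log M}\int_1^Me^{-|y|^2/(4s)}\,\frac{ds}s .
\end{equation}
Both are positive definite, with $0<w\le w(0)=1$. For finite signed measures put $\langle\rho,\sigma\rangle=\iint w(y-y')\rho(dy)\sigma(dy')$ and $\|\rho\|^2=\langle\rho,\rho\rangle$. A positive measure $\rho$ of total mass $Z$ has $\|\rho\|\le Z$. For such $\rho$ define
\[
F(\rho)=Z^{1/2}-\frac{\|\rho\|^{3/2}}{16Z},\qquad F(0)=0 .
\]

\begin{lemma}\label{lem:F}
We have $\frac{15}{16}Z^{1/2}\le F\le Z^{1/2}$ and $|F(\rho)-F(\rho')|\le C(|Z-Z'|+\|\rho-\rho'\|)^{1/2}$. The functional $F$ is concave and nondecreasing. Its second derivative at $\rho$ in a direction $\sigma$ is at most $-\frac3{128}\|\sigma\|^2/(Z\|\rho\|^{1/2})$.
\end{lemma}

\begin{proof}
The first bound follows from $\|\rho\|\le Z$. The second follows from the first, because the derivative of $F$ in direction $\sigma$ is at most $CZ^{-1/2}(|z|+\|\sigma\|)$ in absolute value, where $z$ is the total mass of $\sigma$.

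The first two derivatives of $\|\rho\|^{3/2}$ in direction $\sigma$ satisfy $|(\cdot)'|\le\frac32\|\rho\|^{1/2}\|\sigma\|$ and $(\cdot)''\ge\frac34\|\rho\|^{-1/2}\|\sigma\|^2$. Put $a_1=\|\sigma\|Z^{-1/2}\|\rho\|^{-1/4}$ and $a_2=|z|\,\|\rho\|^{3/4}Z^{-3/2}$. Then
\[
\big(\|\rho\|^{3/2}/Z\big)''\ge\tfrac34a_1^2-3a_1a_2+2a_2^2\ge\tfrac38a_1^2-4a_2^2 .
\]
Since $(Z^{1/2})''=-\frac14z^2Z^{-3/2}\le-\frac14a_2^2$, we get $F''\le-\frac3{128}a_1^2$. Finally, a nonnegative concave function on a convex cone is nondecreasing in the directions of the cone.
\end{proof}

Concavity controls selection. The next lemma shows that an idealized mutation step strictly decreases $F$ on average. Let $p\in\R^d$ with $c\le|p|\le C$. Let $\Pi:\R^d\to\R^2$ have orthonormal rows; if $w\equiv1$, positions play no role and we take $\Pi=0$. For $\rho=\sum_{i=1}^Lm_i\delta_{y_i}$ and independent $G_i$, define
\begin{equation}\label{eq:ideal}
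\rho'=\sum_{i=1}^Lm_i\,e^{\sqrt2\,p\cdot G_i-|p|^2}\,\delta_{y_i+\Pi(\sqrt2G_i-2p)} .
\end{equation}

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] If $w\equiv1$, then $\E F(\rho')\le(1-c/L)F(\rho)$.
\item[(b)] Suppose that each unit square contains at most $Cn$ of the $y_i$. Let $w$ be the second kernel in \eqref{eq:kernel}, with $\log M$ a sufficiently large constant multiple of $n$. Then
\[
\E F(\rho')\le\Big(1-\frac c{nML^{3/4}}\Big)F(\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_im_i^2$, so that $Z^2/L\le\Sigma\le\|\rho\|^2$. Completing the square shows that $\E\rho'=P\rho$, where $P$ is convolution with the law of $\sqrt2\,\Pi G$. In particular $\E Z'=Z$. Also $\|P\rho\|\le\|\rho\|$, as $P\rho$ is an average of translates of $\rho$.

The difference $\rho'-P\rho$ is a sum of independent centered terms. The $i$-th has second moment at least $(e^{2|p|^2}-1)m_i^2$ and fourth moment at most $Cm_i^4$. Hence
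\[
\E\|\rho'-\rho\|^2\ge c\Sigma,\qquad \E\|\rho'-\rho\|^4\le C\big(\E\|\rho'-\rho\|^2\big)^2,\qquad\E\|\rho'\|^2\le C\|\rho\|^2 .
\]
By the Paley--Zygmund and Markov inequalities, with probability at least $c$ we have simultaneously $\|\rho'-\rho\|^2\ge c\Sigma$, $Z'\le CZ$ and $\|\rho'\|\le C\|\rho\|$. Taylor's formula and Lemma~\ref{lem:F} now give
\begin{equation}\label{eq:gain}
\E F(\rho')\le F(\rho)-\frac{c\,\Sigma-\frac3{32}\langle\rho,\rho-P\rho\rangle}{Z\|\rho\|^{1/2}} .
\end{equation}
In case (a) the inner product vanishes and $\|\rho\|=Z$, and the claim follows.

In case (b), $w$ is an integral of planar heat kernels over times $s\in[1,M]$, and $P$ shifts this interval by one. Therefore
\[
w(y)-Pw(y)\le\frac1{\log M}\int_1^2e^{-|y|^2/(4s)}\frac{ds}s\le\frac{e^{-|y|^2/8}}{\log M},\qquad w(y)\le e^{-|y|^2/(4M)} .
\]
Using $2m_im_j\le m_i^2+m_j^2$ and the bound on the number of points per square,
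\[
\langle\rho,\rho-P\rho\rangle\le\frac{Cn}{\log M}\,\Sigma,\qquad\|\rho\|^2\le CnM\,\Sigma .
\]
By the choice of $M$, the numerator in \eqref{eq:gain} is at least $c\Sigma\ge c\|\rho\|^2/(nM)$. Since $\|\rho\|\ge ZL^{-1/2}$, the decrease is at least $cZ^{1/2}/(nML^{3/4})$.
\end{proof}

\subsection{Contraction over one block}

Work under the hypotheses of Theorem~\ref{thm:lower}. Fix $a>0$ so small that, on a neighborhood of $\mathcal N=\{a/2\le U\le3a\}$, the function $U$ is smooth, $\nabla U\ne0$, and $q$ is $C^1$.

Let $W$ be an integer to be chosen, and let $\ell=W^2$ and $\alpha=c_0/\ell$. Put $p(x)=(1+\alpha)\nabla U(x)$. By \eqref{eq:lip}, a small constant $c_0$ ensures that
\[
H(x,p(x))\le\alpha(1+\alpha)|\nabla U(x)|^2\le1/\ell\qquad\text{on }\mathcal N .
\]
Define the \emph{mass} of a particle of weight $\omega$ at $\xi$ to be $\omega e^{(1+\alpha)U(\xi)/\eps}$. Tile $\R^d$ by cubes of side $\eps W$. Call a step \emph{short} if its length is at most $\eps^{1/4}$.

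\begin{lemma}\label{lem:block}
We can choose $W$ with $\ell\le Cn$ if $k=0$, $\ell\le Cn^2$ if $k=1$, and $\ell\le e^{Cn}$ if $k=2$, so that the following holds for small $\eps$ and every $n$-limited method. At any time, take a set of parents of total mass $m$ that lie in one cube and in $\{a\le U\le2a\}$. Follow for $\ell$ steps those descendants that make only short steps, and let $m(Q)$ be their final mass in the cube $Q$. Then, conditionally on the initial time,
\[
\E\sum_Q\sqrt{m(Q)}\le\tfrac12\sqrt m .
\]
\end{lemma}

\begin{proof}
By homogeneity take $m=1$. Let $x$ be the position of one of the parents. Freeze $p=p(x)$ and $v=b(x)+2p$. Describe a line, $t$ steps into the block, by $y_t=(\xi_t-x)/\eps-tv$. All the lines considered stay within $\ell\eps^{1/4}+O(\eps)$ of $x$, hence in $\mathcal N$.

\emph{Lines that wander.} Let $\lambda$ be $0$ or $\pm e_i/W$, where the $e_i$ are the coordinate vectors. We have $H(x,p+\lambda)=H(x,p)+\lambda\cdot v+|\lambda|^2$. So by \eqref{eq:tilt}, for a single chain stopped at its first long step,
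\[
\exp\big((1+\alpha)U(X_t)/\eps+\lambda\cdot y_t-t(2/\ell+o(1))\big)\,1\{\text{all steps short}\}
\]
is a supermartingale. Apply optional stopping at the first time that $|y_t|_\infty>jW$, and then use $\lambda=0$ for the remaining steps. This shows that the lines with $\max_t|y_t|_\infty>jW$ have expected final mass at most $Ce^{-j}$.

Lines with $\max_t|y_t|_\infty\le(j+1)W$ end in at most $(2j+4)^d$ cubes. By Cauchy--Schwarz and Jensen, the lines that leave the tube $|y|_\infty\le RW$ contribute at most
\[
\sum_{j\ge R}C(2j+4)^{d/2}e^{-j/2}\le\tfrac14
\]
to the sum, for a large constant integer $R$. The other lines contribute at most $(2R+2)^{d/2}\,\E\sqrt{Z_\ell}$, where $Z_\ell$ is their final mass. It remains to make $\E\sqrt{Z_\ell}$ smaller than a given constant.

\emph{Lines in the tube.} If $k\le1$, take $w\equiv1$. If $k=2$, take $w$ as in Lemma~\ref{lem:step}(b), and choose $\Pi$ so that its rows span a plane containing the rows of $\nabla q(x)$. Let $\rho_t$ be the measure that places the mass of each line still in the tube at $\Pi y_t$.

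At each time the tube meets at most $(CW)^k$ bins. So it contains $L\le n(CW)^k$ children. If $k=2$, any two points of the tube at the same time satisfy
\[
|q(x')-q(x'')|\le C|\Pi(x'-x'')|+o(\eps).
\]
Hence a unit square of the $\Pi y$ plane contains at most $Cn$ children. Lemma~\ref{lem:step} therefore applies to the children, with contraction factor $1-\pi$, where
\[
\pi=\frac c{nW^k}\quad(k\le1),\qquad\pi=\frac c{n^{7/4}MW^{3/2}}\quad(k=2).
\]

We follow $F$ through one time step. By \eqref{eq:unbiased}, selection preserves the conditional mean of $\rho_t$. By Jensen's inequality it does not increase $\E F$.

Next let $\rho$ describe the children, and let $Z$ be its mass. A child in the tube lies within $O(\eps)$ of $x$. Its mutation multiplies its mass by
\[
\exp\big(p\cdot(b(x)+\sqrt2G_i)+O(\eps(1+|G_i|^2))\big)\,1\{\text{short step}\},
\]
and moves $y$ by $\sqrt2G_i-2p+O(\eps)$. The mutated measure thus differs from $e^{H(x,p)}\rho'$, with $\rho'$ given by \eqref{eq:ideal}, by $o(Z)$ in expectation, both in total mass and in norm. By Lemma~\ref{lem:F}, this changes $\E F$ by $o(Z^{1/2})$. Finally, dropping the lines that have left the tube does not increase $F$.

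Since $F$ is homogeneous of degree $1/2$, we conclude that
\[
\E F(\rho_{t+1})\le\big(e^{1/(2\ell)}(1-\pi)+o(1)\big)\E F(\rho_t).
\]
Hence $\E\sqrt{Z_\ell}\le2e^{-\pi\ell}$ for small $\eps$. We need $\pi W^2$ to exceed a constant. This holds when $W^{2-k}$ is a large multiple of $n$, for $k\le1$, and when $\log W$ is a large multiple of $n$, for $k=2$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A=\{U<a\}$. Every visit of a line to $B$ ends an excursion from $A$, and each excursion contains at most one such visit. A step from $D$ fails to be short with probability at most $e^{-c\eps^{-3/2}}$. So the excursions that reach $B$ with a long step contribute at most $Te^{-c\eps^{-3/2}}$ to $\E[T\theta_T]$.

The remaining part of $T\theta_T$ is $\sum_{s<T}Y_s$. Here $Y_s$ is the weight brought to $B$ by lines that last visited $A$ at time $s$ and have made only short steps since. We claim that
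\begin{equation}\label{eq:Ys}
\E\sqrt{Y_s}\preceq e^{-(V+a\alpha)/(2\eps)} .
\end{equation}

Put $t_j=s+1+j\ell$. Call a line \emph{live} at time $t_j$ if it last visited $A$ at time $s$, has made only short steps since, and had $U\le2a$ at times $t_0,\dots,t_{j-1}$. Let $m_j(Q)$ be the live mass in the cube $Q$ at time $t_j$, and let $\Phi_j=\sum_Q\sqrt{m_j(Q)}$.

At time $t_0$, live lines have $a\le U\le a+o(1)$. Their expected weight is $\preceq e^{-a/\eps}$ by Lemma~\ref{lem:chain}(iii), and they occupy $O(\eps^{-d})$ cubes. So $\E\Phi_0\preceq e^{a\alpha/(2\eps)}$. Applying Lemma~\ref{lem:block} in each cube, and using subadditivity of the square root, gives $\E\Phi_j\le2^{-j}\E\Phi_0$.

Each line counted in $Y_s$ is live with $U>2a$ at exactly one time $t_j$ before it reaches $B$. Write $Y_s=\sum_jY_{s,j}$ accordingly. The live lines with $U>2a$ at time $t_j$ have total weight at most $e^{-2a(1+\alpha)/\eps}\Phi_j^2$, and they satisfy $U\le2a+o(1)$. By Lemma~\ref{lem:chain}(ii), the chain started from any of them reaches $B$ before $A$ with probability $\preceq e^{(2a-V)/\eps}$. By unbiasedness along lines and Jensen's inequality,
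\[
\E\big[\sqrt{Y_{s,j}}\mid\mathcal F_{t_j}\big]\preceq e^{-(V+2a\alpha)/(2\eps)}\,\Phi_j .
\]
Summing over $j$ proves \eqref{eq:Ys}.

Summing over $s$ gives $\E\sqrt{T\theta_T}\preceq Te^{-(V+a\alpha)/(2\eps)}$. Since $J\succeq e^{-V/\eps}$, the theorem holds with $\gamma=a\alpha/2=ac_0/(2\ell)$. Lemma~\ref{lem:block} bounds $\ell$.
\end{proof}

\subsection{The pair chain}

Consider standard weighted ensemble. Define a kernel $\mathcal K$ on pairs $(x,y)$ as follows. If $x\not\sim y$, the two points move independently by $K$. If $x\sim y$, they do the same with probability $1-1/n$. Otherwise one of them, chosen uniformly, takes a $K$-step, and both move to the resulting point. Let $(X_t,Y_t)$ be the $\mathcal K$-chain started from $(0,0)$.

\begin{lemma}\label{lem:pair}
The law of $(X_t,Y_t)$ is $\E[\eta_t\otimes\eta_t]$. In particular, both marginals equal $K^t(0,\cdot)$. For small $\eps$, the probability that both coordinates avoid $\{|x|\le\eps\}$ during a given interval of $t_\delta$ steps is at most $e^{-1/\eps^2}$.
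\end{lemma}

\begin{proof}
For a measure $\nu$, let $\operatorname{diag}\nu$ be its image under $x\mapsto(x,x)$. The mutated children are conditionally independent, so
\[
\E[\eta_{t+1}\otimes\eta_{t+1}\mid\mathcal F_t]=\eta_tK\otimes\eta_tK+\frac1n\sum_u\omega_t(u)^2\big(\operatorname{diag}(\eta_t^uK)-\eta_t^uK\otimes\eta_t^uK\big).
\]
The right side equals $(\eta_t\otimes\eta_t)\mathcal K$, which proves the first claim.

Let $\mathcal K'$ be defined like $\mathcal K$, except that the chosen point is always the first. The two kernels agree on symmetric measures and preserve symmetry. Restricting a measure to the set where both coordinates avoid the ball also preserves symmetry. So the probability in question is the same for $\mathcal K'$. Under $\mathcal K'$ the first coordinate is a $K$-chain, and Lemma~\ref{lem:chain}(i) applies.
\end{proof}

Now let Assumption~\ref{A2} hold. Fix a small $\delta$ and the corresponding $S$. Note that $H(x,\nabla S)\le0$ implies $|\nabla S|\le\sup|b|$. Also
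\begin{equation}\label{eq:osc}
|S(x)-S(y)|\le C\eps|\nabla S(x)|+O(\eps^2)\qquad\text{if }x\sim y .
\end{equation}
For an integer $\ell\ge6$, put $\alpha=3/\ell$ and $\psi=e^{(1-\alpha)S/\eps}$. Define
\[
A=\{S<3\delta\},\qquad\mathcal R=\big\{(x,y):3\delta\le\min\{S(x),S(y)\}\le V-3\delta\big\}.
\]

\begin{lemma}\label{lem:lyap}
There are $n_0$ and $c$, independent of $\delta$, with the following property. For $n\ge n_0$, we may take $\ell\ge cn^2$ if $r=1$, $\ell\ge e^{cn}$ if $r=2$, and $\ell$ arbitrary if $r\ge3$, all independently of $\delta$. Then for small $\eps$ there is a function $\mathcal V\ge\psi\otimes\psi$ such that
\[
\mathcal K\mathcal V\le\mathcal V\ \text{ on }\mathcal R,\qquad\mathcal K\mathcal V\le O(1)\,\psi\otimes\psi\ \text{ everywhere}.
\]
The same holds if $n$ is increased in the definition of $\mathcal K$.
\end{lemma}

\begin{proof}
Put $p=(1-\alpha)\nabla S$, $v=b+2p$ and $\sigma(x,y)=|p(x)|^2+|p(y)|^2$. Then $\sigma\le C$, and
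\begin{equation}\label{eq:kill}
H(x,p(x))=(1-\alpha)H(x,\nabla S)-\alpha(1-\alpha)|\nabla S|^2\le-\alpha|p(x)|^2 .
\end{equation}
Modify $\zeta$ outside a neighborhood of the compact set $\{2\delta\le S\le V-2\delta\}$ so that it becomes smooth and compactly supported.

\emph{The function $\mathcal V$.} Let $\chi(z)=e^{r-|z|^2}$ on $\R^r$, so that $\chi\ge1$ on $[-1,1]^r$. For $\mathsf v\in\R^r$ and a covariance matrix $\mathsf C$, define the discounted number of meetings
\[
\Gamma(z;\mathsf v,\mathsf C)=\sum_{j\ge0}(1-1/\ell)^j\,\E\chi\big(z+j\mathsf v+\sqrt j\,\mathsf C^{1/2}G\big).
\]
This function is bounded and uniformly continuous. The Markov property of a Gaussian random walk gives
\begin{equation}\label{eq:Gamma}
\E\,\Gamma(z+\mathsf v+\mathsf C^{1/2}G)=\frac{\Gamma(z)-\chi(z)}{1-1/\ell}\le\Gamma(z)-\chi(z)+\frac{2\Gamma(z)}\ell .
\end{equation}
If $\mathsf C\ge C_0^{-1}\mathrm{Id}$, bounding the Gaussian density yields
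\[
\Gamma\le\Gamma_\ell:=C\sum_{j\ge0}(1-1/\ell)^j(1+j)^{-r/2} .
\]
This is at most $C\sqrt\ell$ if $r=1$, at most $C\log\ell$ if $r=2$, and at most $C$ if $r\ge3$.

Let $\Gamma(x,y)$ denote $\Gamma(z;\mathsf v,\mathsf C)$ evaluated at
\begin{gather*}
z=\frac{\zeta(x)-\zeta(y)}\eps,\qquad\mathsf v=\nabla\zeta(x)v(x)-\nabla\zeta(y)v(y),\\
\mathsf C=2\nabla\zeta(x)\nabla\zeta(x)^{\mathsf T}+2\nabla\zeta(y)\nabla\zeta(y)^{\mathsf T}.
\end{gather*}
For a constant $\lambda$ fixed below, choose $\ell$ with $\lambda\Gamma_\ell\le n$. This allows the values of $\ell$ in the statement. Set
\[
\mathcal V(x,y)=\psi(x)\psi(y)\Big(1+\frac\lambda n\,\sigma(x,y)\,\Gamma(x,y)\Big).
\]
The global bound on $\mathcal K\mathcal V$ follows from $K\psi\le C\psi$, $K\psi^2\le C\psi^2$ and \eqref{eq:osc}.

Let $(x,y)\in\mathcal R$. If one of the points is in $B$, it jumps to $0$, and $\mathcal K\mathcal V\le\mathcal V$ is clear. Assume then that $x,y\in D$. One of them lies in the compact set $\{3\delta\le S\le V-3\delta\}$, on which $\nabla S\ne0$. So $\mathsf C\ge C_0^{-1}\mathrm{Id}$, and $\sigma\ge c_\delta>0$. Write $\Psi=K\psi(x)\,K\psi(y)$.

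\emph{Independent moves.} Under the tilt in \eqref{eq:tilt}, $z$ moves by $\mathsf v+\mathsf C^{1/2}G+o(1)$, while $\sigma$, $\mathsf v$ and $\mathsf C$ change by $o(1)$. By \eqref{eq:Gamma} and $\lambda\Gamma_\ell\le n$,
\begin{equation}\label{eq:indep}
\Psi\le(K\otimes K)\mathcal V\le\Psi\Big(1+\frac{\lambda\sigma}n\big(\Gamma-\chi(z)\big)+\frac{2\sigma}\ell+o(1)\Big).
\end{equation}

\emph{Joint moves.} Suppose $x\sim y$. By \eqref{eq:osc}, both points lie in $\{2\delta\le S\le V-2\delta\}$. Thus $\chi(z)\ge1$, and $\Gamma(x,x),\Gamma(y,y)\le\Gamma_\ell$. By \eqref{eq:tilt}, \eqref{eq:osc} and $|H(x,p)|\le C|p|$,
\[
\Big|\log\frac{K\psi(x)}{K\psi(y)}\Big|\le C\sqrt\sigma+o(1),\qquad K\psi^2(x)=\big(e^{2|p(x)|^2}+o(1)\big)(K\psi(x))^2 ,
\]
and likewise for $y$. Therefore
\[
\tfrac12\big(K\psi^2(x)+K\psi^2(y)\big)\le\Psi\cosh(C\sqrt\sigma)\big(e^{2\sigma}+o(1)\big).
\]
The factor $1+\lambda\sigma\Gamma/n$ is at most $1+2\sigma$ at $(x,x)$ and at $(y,y)$. So the mean of $\mathcal V$ after a joint move is at most $\Psi(1+C_1\sigma+o(1))$, where $C_1$ does not depend on $\lambda$, $\ell$, $n$ or $\delta$. Take $\lambda=C_1$.

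A joint move has probability at most $1_{x\sim y}/n\le\chi(z)/n$. By the lower bound in \eqref{eq:indep}, it adds at most $\Psi(\lambda\sigma\chi(z)/n+o(1))$ to $(K\otimes K)\mathcal V$. This cancels the term in $\chi$ in \eqref{eq:indep}. Finally, $\Psi\le\psi(x)\psi(y)e^{-\alpha\sigma+o(1)}$ by \eqref{eq:kill}. Altogether,
\[
\mathcal K\mathcal V\le\mathcal V\exp\big(-\alpha\sigma+2\sigma/\ell+o(1)\big)=\mathcal V\exp\big(-\sigma/\ell+o(1)\big)\le\mathcal V .\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $S_t=\min\{S(X_t),S(Y_t)\}$, and let $3\delta\le s\le V-3\delta$. Split the event $\{S_t\ge s\}$ according to the last time $t'<t$ at which one of the coordinates was in $A$. By Lemma~\ref{lem:pair}, the times $t'<t-t_\delta$ contribute at most $e^{-1/\eps^2}$ in total.

Consider any other $t'$. From time $t'+1$ on, the pair stays in $\mathcal R$ until the minimum of $S$ first reaches $s$. At that moment $\mathcal V\ge e^{2(1-\alpha)s/\eps}$. By Lemma~\ref{lem:lyap} and optional stopping, the contribution of $t'$ is at most
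\[
O(1)\,e^{-2(1-\alpha)s/\eps}\,\E\big[\psi(X_{t'})\psi(Y_{t'});\ X_{t'}\in A\text{ or }Y_{t'}\in A\big].
\]
On $A$ we have $\psi\le e^{3\delta/\eps}$. The other coordinate has law $K^{t'}(0,\cdot)$, so its mean value of $\psi$ is $\preceq e^{\delta/\eps}$ by Lemma~\ref{lem:chain}(iii). Summing over $t'$,
\[
\PP(S_t\ge s)\preceq e^{(5\delta-2(1-\alpha)s)/\eps}.
\]
Since $S\le V+\delta$, integrating over $s$ gives $\E e^{2S_t/\eps}\preceq e^{(2\alpha V+C\delta)/\eps}$.

If $X_t\sim Y_t$, then $U(X_t)\le S_t+\delta+o(1)$ by \eqref{eq:osc}. So Lemma~\ref{lem:pair} yields
\[
\E\sum_u\omega_t(u)^2\,\eta_t^u(e^{2U/\eps})=\E\big[e^{2U(X_t)/\eps};\,X_t\sim Y_t\big]\preceq e^{(2\alpha V+C\delta)/\eps}.
\]
Here $\delta$ is arbitrary, and $\alpha$ does not depend on it. By Lemma~\ref{lem:var}, the theorem holds with exponent $2\alpha V=6V/\ell$. Now insert the values of $\ell$ from Lemma~\ref{lem:lyap}, enlarging $n_0$ if needed. When $r\ge3$, let $\ell\to\infty$.
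\end{proof}

\subsection{Proof of the result on allocation}

\begin{proof}[Proof of Theorem~\ref{thm:alloc}]
In this proof constants may depend on $\delta$. Let $\phi_*=e^{(V-3\delta)/\eps}$, and let $\mathcal T$ be the union of the bins on which $\phi\equiv\phi_*$. It contains $B$. Put
\[
R_t=\eta_t(\phi)=R_t^++R_t^-,\qquad R_t^+=\phi_*\eta_t(\mathcal T).
\]
By \eqref{eq:osc}, $\phi\le C\phi(u)$ on each bin $u$. Also $K\phi^2\le C\phi^2$, and $e^{U/\eps}\le e^{3\delta/\eps}\phi$. By Lemma~\ref{lem:var}, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{t<T}\E R_t^2\preceq Te^{7\delta/\eps}.
\end{equation}

\emph{Below the top.} Let $\Lambda=Ce^{3\delta/\eps}$ and $\Delta=\phi-K\phi+\Lambda$. We claim that $\Delta\ge c\phi$ outside $\mathcal T$. Where $S<3\delta$, this follows from the choice of $\Lambda$. Where $3\delta\le S\le V-3\delta$, it follows from \eqref{eq:tilt} and strictness of the subsolution. At the other points outside $\mathcal T$ we have $0<S-(V-3\delta)\le C\eps$ and $|\nabla S|\ge c$. From there, one step reduces $\phi$ by a factor $e$ with probability at least $c$. This proves the claim.

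On $\mathcal T$ we have $\Delta\ge0$ and $K(\phi_*-\phi)^2\le\phi_*\Delta$. So in every bin, $\Var_{\eta_t^uK}(\phi)\le C\phi(u)\,\eta_t^u(\Delta)$. By \eqref{eq:alloc}, $\omega_t(u)/N_t(u)\le R_t/(N\phi(u))$. Hence
\[
\E[R_{t+1}^2\mid\mathcal F_t]\le\big(R_t+\Lambda-\eta_t(\Delta)\big)^2+\frac CNR_t\,\eta_t(\Delta)\le(R_t+\Lambda)^2-cR_tR_t^- ,
\]
where we used $0\le\eta_t(\Delta)\le R_t+\Lambda$ and $N\to\infty$. By Lemma~\ref{lem:chain}(iii), $\E R_t\preceq e^{\delta/\eps}$. Summing over $t$ gives
\begin{equation}\label{eq:below}
\sum_{t<T}\E[R_tR_t^-]\preceq Te^{6\delta/\eps}.
\end{equation}

\emph{The top.} Let $\tau(x)$ be the mean time to leave $\mathcal T$ from $x$, so that $\tau=0$ outside $\mathcal T$ and $K\tau=\tau-1$ on $\mathcal T$. By Lemma~\ref{lem:chain}(i), $\tau\le2t_\delta$. Put $L_t=\phi_*\eta_t(\tau)\le2t_\delta R_t^+$. Let $I_t$ be $\phi_*$ times the weight that enters $\mathcal T$ in the $t$-th mutation step. Selection preserves the weight of $\mathcal T$, so
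\[
R_{t+1}^+\le R_t^++I_t,\qquad\E[L_{t+1}\mid\mathcal F_t]\le L_t-R_t^++2t_\delta\,\E[I_t\mid\mathcal F_t].
\]
Minkowski's inequality and $K\phi^2\le C\phi^2$ give $\E[I_t^2\mid\mathcal F_t]\le C(R_t^-)^2$. Therefore
\begin{align*}
\E[R_{t+1}^+L_{t+1}\mid\mathcal F_t]&\le R_t^+\,\E[L_{t+1}\mid\mathcal F_t]+2t_\delta\,\E[I_t(R_t^++I_t)\mid\mathcal F_t]\\
&\le R_t^+L_t-(R_t^+)^2+Ct_\delta R_tR_t^- .
\end{align*}
Since $R_0^+=0$, summing gives $\sum_{t<T}\E(R_t^+)^2\le Ct_\delta\sum_{t<T}\E[R_tR_t^-]$. Together with \eqref{eq:below} and $R_t^2\le(R_t^+)^2+2R_tR_t^-$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
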